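\documentclass[aps,prd,twocolumn,groupedaddress]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\stat}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Uniqueness and Optimal Resolution of Gravitational Wave Burst Source Directions using Time and Amplitude Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we determine when a network of interferometers fixes the direction of a gravitational wave burst of unknown waveform and polarization. First, we find the bursts that three detectors confuse between two directions. For a source and its mirror image in the plane of the sites, the confusion affects a single linear polarization, except at a few explicit directions where it affects every burst. We then prove that almost every terrestrial network of four detectors localizes all bursts uniquely outside a finite set of directions, that this set is never empty, and that almost every network of five has no exception at all. In the second part of the paper we add Gaussian noise. We give a weighted null energy check between two candidate directions that attains, for every waveform, the error exponent of a test that knows the waveform. It succeeds on bursts for which the $h_{rss}$ check fails at any loudness, and it improves on the coherent maximum likelihood comparison. As a case study we locate the six directions at which the Hanford-Livingston-Virgo network cannot tell any burst from its mirror image.
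\end{abstract}

\maketitle

\section*{I. Introduction}

An unmodeled burst must be localized without knowledge of its two polarization waveforms. Before asking how accurately this can be done, one should know whether the data determine the direction at all.

Coincident methods triangulate from arrival times. With three sites they leave two candidates, which are mirror images in the plane of the detectors. Markowitz, Zanolin, Cadonati and Katsavounidis \cite{mzck} proposed choosing between them with an exact relation among root-sum-squared amplitudes ($h_{rss}$). They stated that it selects the true direction for loud signals of any polarization, and tested it on simulated linearly polarized bursts. They left open the case of two polarizations that peak at different times, where arrival times become ambiguous (see also \cite{sylvestre}).

Coherent methods compare the energy in the null streams of G\"ursel and Tinto \cite{gt,chatterji}, or use related likelihood and Bayesian statistics \cite{klimenko,searle}. Their performance is known from simulations and from local Fisher bounds \cite{wen}. Fairhurst \cite{fairhurst} estimated how often the likelihood rejects the mirror position for binaries. A fourth site off the plane is generally taken to remove the ambiguity \cite{fairhurst,gwtc}. That argument presupposes well defined arrival times.

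Some exact degeneracies are known. Rakhmanov \cite{rakhmanov} analyzed the loss of rank of the response at a single direction. Linearly polarized bursts have a reflection degeneracy in LISA \cite{cohen}, and Raymond and Farr \cite{raymond} studied the mirror mode for binaries. Chatterji \emph{et al.} \cite{chatterji} noted that the null stream reduces to a single detector near that detector's blind spots. Boyle \cite{boyle} observed that at low frequency five suitable detectors measure the whole strain tensor, and hence the axis of propagation. We know of no global uniqueness theorem for separated detectors and arbitrary waveforms.

We prove such a theorem here, and give the optimal way to use the distinguishing information in noise. The results are analytic, and no simulations are reported.

Section II treats noise-free data, first for three interferometers and then for four and five. Section III shows where the $h_{rss}$ check fails and derives its replacement. Section IV applies the results to the LIGO-Virgo network.

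\section*{II. Uniqueness of the Source Direction}

We use general relativity, the long wavelength response and a static network, and we set $c=1$.

\subsection*{A. Detector Response}

Let $\mathcal T$ be the five-dimensional space of real symmetric traceless tensors, with $A\!:\!B=\mathrm{Tr}(AB)$. For a unit vector $n$, let $T_n\subset\mathcal T$ be the plane of tensors transverse to $n$. A detector at $r$ with orthonormal arms $x,y$ has the tensor $D=(x\otimes x-y\otimes y)/2$, so $\det D=0$. A \emph{burst} from $n$ is any square integrable $H(t)\in T_n$. It produces the outputs $D_j\!:\!H(t+n\cdot r_j)$, $j=1,\dots,N$.

Fix two different directions $n$ and $m$. Let $a_j,b_j\in\mathbb R^2$ be the antenna patterns $(F_+,F_\times)$ of detector $j$ for $n$ and $m$, and put $\delta_j=(n-m)\cdot r_j$. Bursts from $n$ and $m$ with Fourier amplitudes $p(\omega),q(\omega)\in\mathbb C^2$ give the same outputs exactly when
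\begin{equation}
e^{i\omega\delta_j}\,a_j\cdot p(\omega)=b_j\cdot q(\omega)\quad\text{for all } j. \label{same}
\end{equation}
We call the pair $(n,m)$ \emph{resolved} if this forces both bursts to vanish. An unresolved pair means either a true ambiguity or an \emph{invisible} burst, that is, a nonzero burst with zero outputs.

Let $R$ be the largest rank, over $\omega$, of the $N\times4$ matrix with rows $(e^{i\omega\delta_j}a_j,\,-b_j)$.

\stat{Lemma 1} \emph{The pair is resolved if and only if $R=4$.}

\pf The minors are entire functions of $\omega$, so the rank is $R$ outside a discrete set. If $R=4$, then $p=q=0$ almost everywhere. If $R<4$, Cramer's rule gives a nonzero kernel vector whose entries are finite real combinations of exponentials $e^{i\omega\tau}$. Multiplying it by the transform of any real pulse gives two bursts that satisfy (\ref{same}). \done

We also need Maxwell's representation of a quadrupole by two vectors \cite{dennis}. Define
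\begin{equation}
W(n,u)=\tfrac12(n\otimes u+u\otimes n)-\tfrac13(n\cdot u)I .
\end{equation}

\stat{Lemma 2} \emph{For $m\ne\pm n$, the tensors in $\mathcal T$ orthogonal to both $T_n$ and $T_m$ are the multiples of $W(n,m)$. A nonzero tensor is orthogonal to $T_n$ for at most four directions $n$.}

\pf The map $u\mapsto W(n,u)$ is injective and its image is orthogonal to $T_n$. By dimension, the image is the whole orthogonal complement. If $W(n,u)=W(m,v)$, then
\[
(n\cdot s)(u\cdot s)-(m\cdot s)(v\cdot s)=\kappa|s|^2
\]
for all $s$ and some constant $\kappa$. Taking $s=n\times m$ gives $\kappa=0$, and unique factorization gives $u\parallel m$. Injectivity then shows that $W(n,m)$ is orthogonal to no $T_{m'}$ other than those with $m'=\pm n,\pm m$. \done

With $\zeta=n\cdot m$, the tensor $W(n,m)$ has eigenvectors $n+m$, $n\times m$, $n-m$, with eigenvalues
\begin{equation}
\tfrac12+\tfrac\zeta6,\qquad-\tfrac\zeta3,\qquad-\tfrac12+\tfrac\zeta6 . \label{eig}
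\end{equation}
A detector tensor is $W$ of its two arm bisectors. The detector therefore has no response along the four bisector directions $(\pm x\pm y)/\sqrt2$.

\subsection*{B. Three Interferometer Case}

Take three non-collinear sites whose plane has unit normal $\nu$. The mirror image of a direction $n$ off the plane is $n-2(n\cdot\nu)\nu$. Write $K(n)=F_+\times F_\times$ for the null vector of \cite{gt}, the cross product being taken over the detector index. It vanishes only at directions from which some burst is invisible.

We call $n$ \emph{mirror-blind} if it shares a null vector with its mirror image, so that $\sum k_ja_j=\sum k_jb_j=0$ for some real $k\neq0$. The poles $\pm\nu$ are always mirror-blind, because $T_\nu=T_{-\nu}$. For $a=(a_+,a_\times)$, put $a^\perp=(-a_\times,a_+)$.

\stat{Theorem 1}

\emph{1.) Let $K(m)\ne0$. A burst from $n$ can be reproduced from $m$ if and only if $w(\omega)\cdot p(\omega)=0$, where}
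\begin{equation}
w(\omega)=\sum_{j=1}^3K_j(m)\,e^{i\omega\delta_j}a_j . \label{w}
\end{equation}
\emph{Unless $w\equiv0$, these are the bursts $p(\omega)=\tilde g(\omega)\,w(\omega)^\perp$ with $\tilde g$ a scalar function.}

\emph{2.) Let $m$ be the mirror image of $n$, with $K(m)\neq0$. If $n$ is mirror-blind, every burst from $n$ can be reproduced from $m$. Otherwise a burst can be reproduced exactly when it is linearly polarized along $w(0)^\perp$.}

\emph{3.) Suppose that the $D_j$ are linearly independent and that the projections of the $D_j\nu$ span the plane of the sites. Up to scale, one nonzero combination $C=\sum k_jD_j$ has $\nu$ as an eigenvector. Mirror-blind directions other than $\pm\nu$ exist if and only if the eigenvalues of $C$ are distinct and $\nu$ does not belong to the middle one. There are then exactly four,}
\begin{equation}
n=\pm\cos\theta\,\nu\pm\sin\theta\,\xi,\qquad
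\tan^2\theta=\frac{\lambda_\xi-\lambda_\eta}{\lambda_\eta-\lambda_\nu}, \label{blind}
\end{equation}
\emph{where $\eta$ is the middle eigenvector of $C$, $\xi$ is the remaining one, and the $\lambda$'s are the eigenvalues.}

\emph{4.) If $K_1K_2K_3(n)\neq0$ and $n$ is not mirror-blind, then a nonzero burst from $n$ with a fixed elliptical or circular polarization cannot be reproduced by any burst from any other direction.}

\pf 1.) The vectors $(b_j\cdot q)_j$ fill the plane annihilated by $K(m)$. Hence (\ref{same}) is solvable for $q$ exactly when $w\cdot p=0$. The solution is a fixed linear function of the left side of (\ref{same}), so it is a burst. If $w\not\equiv0$, then $w$ vanishes only on a discrete set, and $p\parallel w^\perp$ elsewhere.

2.) For the mirror image the $\delta_j$ are equal, so $w$ is a phase times the real vector $w(0)$. This vector vanishes exactly when $K(m)$ is also a null vector for $n$.

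3.) Requiring the projection of $C\nu$ to vanish imposes two independent linear conditions on $k$, so $C$ is unique up to scale. Write a mirror pair as
\[
n,m=\pm\cos\theta\,\nu+\sin\theta\,\xi,\qquad 0<\theta<\pi/2,
\]
with $\xi\perp\nu$. By Lemma 2, $k$ is a shared null vector exactly when $\sum k_jD_j=\kappa W(n,m)$. Independence gives $\kappa\ne0$. Now
\[
W(n,m)=\sin^2\theta\,\xi\otimes\xi-\cos^2\theta\,\nu\otimes\nu-\tfrac\zeta3I .
\]
The combination must therefore be $C$, with $\lambda_\xi-\lambda_\eta=\kappa\sin^2\theta$ and $\lambda_\eta-\lambda_\nu=\kappa\cos^2\theta$. Conversely, a traceless tensor with these eigenvectors and eigenvalue gaps equals $\kappa W(n,m)$.

4.) The hypothesis on the burst means that $p=\tilde g(\omega)p_0$ for $\omega>0$, where no nonzero real vector annihilates $p_0$. The $a_j$ are pairwise independent, so the numbers $f_j=a_j\cdot p_0$ are pairwise independent over the reals. Given $m$, choose a real $k\ne0$ with $\sum k_jb_j=0$. Reproduction from $m$ requires $\sum k_jf_je^{i\omega\delta_j}=0$ on a set of positive measure, hence identically. The sum of $k_jf_j$ over each group of equal $\delta_j$ then vanishes. In a group of one or two, this forces the $k_j$ to vanish. So all three $\delta_j$ are equal, $m$ is the mirror image, and $\sum k_ja_j=0$. This makes $n$ mirror-blind, a contradiction. \done

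In the time domain, the ambiguous bursts of part 1 have the form
\begin{equation}
(h_+,h_\times)(t)=\sum_{j=1}^3K_j(m)\,g(t+\delta_j)\,a_j^\perp .
\end{equation}
This is a sum of three delayed copies of one pulse, each polarized so that one detector misses it. The difficulty with delayed polarizations raised in \cite{mzck} is thus intrinsic to three detectors. No coherent method can remove it.

\subsection*{C. Four and Five Interferometer Cases}

By a \emph{terrestrial} detector we mean one with horizontal arms. Its site is $r=\rho z$, where $z=x\times y$ and $\rho$ lies in a fixed open interval of positive radii, however narrow. These detectors form a connected four-dimensional analytic manifold $\mathcal X$, parametrized by latitude, longitude, altitude and arm azimuth. ``Almost every'' refers to volume on $\mathcal X^N$.

\stat{Theorem 2}

\emph{1.) No network of three or fewer detectors resolves any pair. No network of four resolves a pair of bisector directions of one of its detectors.}

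\emph{2.) For almost every terrestrial network of four detectors, no burst is invisible and only finitely many pairs are unresolved.}

\emph{3.) Almost every terrestrial network of five detectors resolves every pair.}

\emph{4.) Any five detectors with linearly independent tensors, at any sites, resolve every pair with $m\neq-n$.}
\medskip

Part 1 holds because at most three rows are nonzero, so $R\le3$. For part 4, a kernel vector at $\omega=0$ is a pair of tensors in $T_n$ and $T_m$ with the same five responses. The two are equal and lie in $T_n\cap T_m=\{0\}$, so $R=4$. This is the observation of \cite{boyle}, which Lemma 1 carries over to all frequencies.

Parts 2 and 3 rest on a dimension count. A sum of exponentials vanishes identically exactly when the coefficients of each distinct exponent add to zero. All the sets below are therefore semi-algebraic, and we use the standard facts about their dimension \cite{bcr}:
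\begin{itemize}
\item A set whose image has dimension $d$ and whose fibers have dimension at most $f$ has dimension at most $d+f$.
\item A set of dimension at most $d$, mapped to a $d$-dimensional manifold, has finite fibers over almost every point.
\end{itemize}
We say that a requirement imposes $c$ \emph{conditions} if it confines us to codimension at least $c$. The vanishing of a nonzero analytic function on a connected manifold imposes one.

\stat{Lemma 3} \emph{If $R\le3$ at a given pair, then failing to raise $R$ imposes one condition on an added terrestrial detector.}

\pf Choose $\omega\ne0$ at which the rank is $R$, and a nonzero kernel vector, written as complex tensors $(H,H')$. The added detector raises the rank unless
\[
e^{i\omega\rho(n-m)\cdot z}\,D\!:\!H-D\!:\!H'=0 .
\]
Suppose that this held throughout $\mathcal X$. Differentiating in $\rho$ gives $D\!:\!H=0$ for a dense set of orientations. Detector tensors span $\mathcal T$, so $H=0$, and then $H'=0$. \done

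\noindent\emph{Proof of part 2.} For $N=4$, a pair is unresolved exactly when the determinant
\begin{equation}
\Delta(\omega)=\sum_{P}\pm\,a_P\,b_{\bar P}\,e^{i\omega\delta_P} \label{det}
\end{equation}
vanishes identically. Here $P=\{i,j\}$ runs over the six pairs of detectors and $\bar P$ is its complement. We write $a_P=\det(a_i,a_j)$, similarly $b_P$, and $\delta_P=\delta_i+\delta_j$.

\smallskip\noindent\emph{Step 1: invisible bursts.} A direction and a linear polarization have three parameters. Having no response to them imposes one condition on each of the four detectors. So for almost every network the $4\times2$ matrices $a$ and $b$ have rank two at all directions. We assume rank two from now on.

\smallskip\noindent\emph{Step 2: free variables.} Regard $(\delta_j,a_j,b_j)\in\mathbb R^5$ as independent variables. We claim that $\Delta\equiv0$ imposes four conditions.

A $4\times2$ matrix of rank two with exactly $g$ vanishing minors lies in codimension at least $2g/3$. The following list of the cases with $g>0$ shows this.
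\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Pattern of rows & $g$ & codim.\\
\hline
one parallel pair & 1 & 1\\
two parallel pairs & 2 & 2\\
three parallel, or one zero & 3 & 2\\
one zero and a parallel pair & 4 & 3\\
two zero & 5 & 4\\
\hline
\end{tabular}
\end{center}
Two exponents in (\ref{det}) coincide only on one of the nine hyperplanes $\delta_i=\delta_j$ and $\delta_P=\delta_{\bar P}$. There are five cases.

(i) $\delta$ lies on no hyperplane. All six products $a_Pb_{\bar P}$ vanish, so at least six minors do. This imposes four conditions.

(ii) $\delta$ lies on just one hyperplane, of type $\delta_P=\delta_{\bar P}$. Four products vanish. This imposes at least $8/3$, hence three, conditions on $(a,b)$, in addition to the one on $\delta$.

(iii) $\delta$ lies on just one hyperplane, say $\delta_1=\delta_2$. Then $a_{12}b_{34}=a_{34}b_{12}=0$. Choosing a vanishing factor in each product gives four complex varieties. Each is irreducible of codimension two, being defined by two irreducible quadrics in disjoint variables. All four contain the point $a_1=b_2=(1,0)$, $a_3=b_4=(0,1)$, with the other vectors zero, at which $\Delta(0)\ne0$. So $\Delta(0)=0$ imposes a third condition on $(a,b)$.

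(iv) $\delta$ lies on at least two hyperplanes, but its entries are not all equal. This imposes two conditions on $\delta$. Both $\Delta(0)$ and some nonempty proper partial sum of its six terms must vanish. The polynomial $\Delta(0)$ is a generic determinant, hence irreducible. The partial sum has the same degree and is not a multiple of it. This imposes two conditions on $(a,b)$.

(v) All the $\delta_j$ are equal. This imposes three conditions, and $\Delta(0)=0$ is a fourth.

\smallskip\noindent\emph{Step 3: terrestrial networks with $m\neq\pm n$.} We show that being unresolved imposes four conditions on the network and the pair together. By Lemma 2, the linear map $D\mapsto(a,b)$ sends $\mathcal T$ onto $\mathbb R^4$, with kernel spanned by $W=W(n,m)$. Call a detector \emph{special} if $\det$ vanishes on the whole span of $D$ and $W$.

Suppose first that some detector is special. Then $\det W=0$, so $n\cdot m=0$ by (\ref{eig}), which is one condition. In a frame where $W=\frac12\mathrm{diag}(1,-1,0)$, expanding $\det(W+tD)\equiv0$ gives
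\[
D_{33}=0,\quad D_{13}^2=D_{23}^2,\quad D_{12}D_{13}D_{23}=0 .
\]
These equations confine the normalized tensor $D$ to three circles, which is two conditions. If $D=\pm W$, there is a fourth condition. Otherwise the row of this detector is nonzero, and Lemma 3, applied three times, imposes a fourth condition on the remaining detectors.

Now fix the pair and suppose that no detector is special. The span of $D$ and $W$ contains at most three lines on which $\det$ vanishes. Hence only finitely many orientations give rows proportional to a given one. Consider the map
\[
\Psi:X\mapsto(\delta,[a:b])\in\mathbb R\times\mathbb{RP}^3
\]
between four-dimensional spaces. Since $\delta=\rho(n-m)\cdot z$, its fibers are finite where $\delta\ne0$. They have dimension at most one where $\delta=0$.

The set of Step 2 is invariant under rescaling each row $(a_j,b_j)$, so it has dimension at most $12$ in $(\mathbb R\times\mathbb{RP}^3)^4$. It is also invariant under a common shift of the $\delta_j$, so each slice $\delta_j=0$ has dimension at most $11$. The unresolved networks with at most one vanishing $\delta_j$ therefore have dimension at most $12=\dim\mathcal X^4-4$, as required.

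The detectors with $\delta=0$ form a connected hypersurface $\mathcal Y\subset\mathcal X$, on which $z$ runs over a great circle. Their tensors span $\mathcal T$, since the tensors at one site span $T_z$ and Lemma 2 applies. Having all four detectors in $\mathcal Y$ imposes four conditions. Having three imposes three, and $\Delta(0)=0$ is a fourth, because $\Delta(0)$ is not identically zero on $\mathcal Y^3\times\mathcal X$.

It remains to treat $\delta_1=\delta_2=0$ with $\delta_3\delta_4\ne0$, where two more conditions are needed.
\begin{itemize}
\item If rows 1 and 2 are proportional, detector 2 has finitely many orientations given detector 1. This is two conditions in $\mathcal Y$.
\item If they are independent and $a_{12}b_{12}=0$, this is one condition on $\mathcal Y^2$. Lemma 3 imposes another on detectors 3 and 4.
\item If $a_{12}b_{12}\neq0$ and $\delta_3+\delta_4=0$, this last equation and $\Delta(0)=0$ are two conditions.
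\item Otherwise the exponents $\delta_{12}$ and $\delta_{34}$ each occur only once in (\ref{det}). Then $a_{34}=b_{34}=0$, again two conditions.
\end{itemize}
The last two counts are made in $(\mathbb R\times\mathbb{RP}^3)^2$, and carry over because $\Psi$ has finite fibers for detectors 3 and 4.

\smallskip\noindent\emph{Step 4: antipodal pairs.} These form a two-dimensional family, so we need two conditions for fixed $n$. We may take $b_j=a_j$, and $\delta_j=2n\cdot r_j$. Independent linear equations on $\delta$ impose as many conditions on the sites. We may thus assume that $\delta$ lies on at most one of the nine hyperplanes and has at most one zero entry.

If $\vartheta$ is the zenith angle of the source and $\varphi$ the arm azimuth, then in a suitable basis
\[
a_j=\left(\tfrac12(1+\cos^2\vartheta)\cos2\varphi,\ \cos\vartheta\sin2\varphi\right).
\]
Turning the arms gives $a_j$ every direction when $\delta_j\neq0$, and $a_j$ is never identically zero. So no $a_P$ vanishes for all azimuths.

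If $\delta$ lies on one hyperplane, some exponent occurs only once, and $a_Pa_{\bar P}=0$ is a second condition. If it lies on none, all the products vanish. Then $a_P=0$ and $\det(a_j,a_k)=0$ for some $P$, $j$ and $k\notin P$ with $j\neq k$. Either $a_j=0$, which puts a bisector along $n$ and is two conditions, or we have one condition on the detectors in $P$ and another on detector $k$.

\smallskip
By Steps 3 and 4, the set of networks together with their unresolved pairs has dimension at most $16=\dim\mathcal X^4$. Its fiber over almost every network is therefore finite. \done

\noindent\emph{Proof of part 3.} Let $k\le4$. A pair at which $k$ detectors have $R<k$ is unresolved by every completion to four detectors. By part 2 and Fubini's theorem, almost every $k$-detector network has only finitely many such pairs.

We show by induction on $k\leq5$ that almost every $k$-detector network has $R\ge k-1$ at all pairs. This is trivial for $k=1$. If it holds for some $k\le4$, then $R=k$ except at finitely many pairs, where $R=k-1\le3$. By Lemma 3, almost every added detector raises $R$ to $k$ at all of them. For $k=5$ we obtain $R=4$ everywhere. \done

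\section*{III. Amplitude Constraints}

\subsection*{A. Failure of the $h_{rss}$ Check}

The aligned signals in three detectors satisfy $h_3=Ah_1+Bh_2$, with coefficients fixed by the source direction. The check of \cite{mzck} tests the consequence $\|h_3\|^2=\|Ah_1+Bh_2\|^2$. With the coefficients $A',B'$ of the mirror image, its residual is $\int y_-y_+\,dt$, where
\begin{equation}
y_\pm=(A\pm A')h_1+(B\pm B')h_2 .
\end{equation}
When $AB'\ne A'B$, the waveforms $y_+$ and $y_-$ can be prescribed independently. Any orthogonal pair satisfies the relation exactly at both directions, however loud the burst. A pair in quadrature gives an elliptically polarized example. By Theorem 1 such a burst is not ambiguous, so the check discards information that the data contain.

\subsection*{B. Weighted Null Energy Check}

Consider any network and two candidate directions $n,m$. Let the whitened data be $x=\mu+\text{noise}$ in a finite-dimensional Euclidean space, with standard Gaussian noise. The signal $\mu$ is an unknown element of a subspace $V$ for $n$, or of a subspace $V'$ of the same dimension for $m$. For example, these may contain all waveforms in the analyzed Fourier bins.

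On the orthogonal complement of $V\cap V'$, choose orthonormal bases of principal vectors $\ell_k\in V$ and $\ell'_k\in V'$, $k=1,\dots,M$. They satisfy $\ell_k\cdot\ell'_k=\cos\gamma_k$ with $0<\gamma_k\le\pi/2$, and $\ell_k\cdot\ell'_l=0$ for $k\neq l$. Let $u_k$ and $v_k$ be the components of $x$ along the unit vectors parallel to $\ell_k+\ell'_k$ and $\ell_k-\ell'_k$. These components are independent with unit variance. For $\mu\in V$ and $s_k=\mu\cdot\ell_k$, their means are
\begin{equation}
\alpha_k=s_k\cos(\gamma_k/2),\qquad\beta_k=s_k\sin(\gamma_k/2).
\end{equation}
Reversing every $\beta_k$ gives a \emph{twin} signal $\mu'\in V'$ with the same signal-to-noise ratio. Put
\begin{equation}
d^2=\tfrac14|\mu-\mu'|^2=\sum_k\beta_k^2 .
\end{equation}
Then $d>0$ exactly when $\mu\notin V'$. Our check chooses $n$ if $\Lambda>0$ and $m$ otherwise, where
\begin{equation}
\Lambda=\sum_kt_ku_kv_k,\qquad t_k=\tan(\gamma_k/2). \label{lambda}
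\end{equation}
It uses no knowledge of the waveform, and by symmetry it performs equally on $\mu$ and $\mu'$. Let $\Phi$ be the standard normal distribution function.

\stat{Theorem 3} \emph{For every $\mu\in V$ with $d>0$:}

\emph{1.) Every test has error probability at least $\Phi(-d)$, averaged over $\mu$ and its twin. This includes tests that know both waveforms.}

\emph{2.) The error probability of (\ref{lambda}) satisfies}
\begin{align}
P_{\rm err}&\le(e\,d^2/M)^{M/2}\,e^{-d^2/2}&&\text{if } d^2>M, \label{b1}\\
P_{\rm err}&\le\prod_k(1-t_k^2)^{-1/2}\,e^{-d^2/2}&&\text{if all }t_k<1. \label{b2}
\end{align}
\emph{Hence, for the signals $\sigma\mu$ with $\sigma\to\infty$, it attains the optimal exponent $\lim(-\sigma^{-2}\ln P_{\rm err})=d^2/2$.}

\emph{3.) A check based on the sign of $\sum c_ku_kv_k$, with $c_k>0$, has a strictly smaller exponent unless $c_k/t_k$ is the same for all $k$ with $s_k\ne0$.}

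\pf 1.) This is the Neyman-Pearson bound for two unit Gaussians whose means are $2d$ apart.

2.) For independent unit-variance Gaussians $u,v$ with means $\alpha,\beta$, and $|\tau|<1$, integrating over $v$ and then over $u$ gives
\[
\langle e^{-\tau uv}\rangle=\frac1{\sqrt{1-\tau^2}}\exp\left[\frac{\tau^2(\alpha^2+\beta^2)-2\tau\alpha\beta}{2(1-\tau^2)}\right].
\]
Put $\tau=\lambda t_k$ with $\lambda>0$, and use $\beta_k=t_k\alpha_k$. Markov's inequality $P_{\rm err}\le\langle e^{-\lambda\Lambda}\rangle$ becomes
\[
P_{\rm err}\le\prod_k\frac{\exp\left[-\frac{\beta_k^2}2\left(1-\frac{(1-\lambda)^2}{1-\lambda^2t_k^2}\right)\right]}{\sqrt{1-\lambda^2t_k^2}} .
\]
The choice $\lambda=1$ gives (\ref{b2}). For (\ref{b1}), take $\lambda=(1-\epsilon)/(1+\epsilon)$ with $0<\epsilon<1$. Since $t_k\le1$,
\[
1-\lambda^2t_k^2\ge1-\lambda^2\ge\epsilon,\qquad\frac{(1-\lambda)^2}{1-\lambda^2t_k^2}\le\epsilon .
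\]
Thus $P_{\rm err}\le\epsilon^{-M/2}e^{-(1-\epsilon)d^2/2}$, and $\epsilon=M/d^2$ gives (\ref{b1}). Part 1 supplies the matching lower bound for the exponent.

3.) Given the $u_k$, the statistic is Gaussian. For the signal $\sigma\mu$ the conditional error probability is
\[
\Phi\left(-\sigma\sum c_ku_k\beta_k\Big/\sqrt{\textstyle\sum c_k^2u_k^2}\right).
\]
With probability at least $1/2$, $|u-\sigma\alpha|$ is below a constant independent of $\sigma$. Hence $P_{\rm err}\ge\frac12\Phi(-\sigma d_c-O(1))$, where
\begin{equation}
d_c=\sum c_k\alpha_k\beta_k\Big/\sqrt{\textstyle\sum c_k^2\alpha_k^2}.
\end{equation}
By the Cauchy-Schwarz inequality $d_c\le d$. Equality requires $c_k\alpha_k\propto\beta_k=t_k\alpha_k$. \done

The standard coherent comparison chooses the direction with the smaller null energy. The difference of the two null energies is
\[
\sum_k\left[(\ell_k\cdot x)^2-(\ell'_k\cdot x)^2\right]=2\sum_k\sin\gamma_k\,u_kv_k .
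\]
Here $c_k/t_k\propto1+\cos\gamma_k$. The maximum likelihood choice is therefore strictly suboptimal whenever the signal occupies two modes with different angles, and it agrees with ours when all angles are equal. The gain is modest. For two modes with $\gamma_1\to0$, $\gamma_2=\pi/2$ and $\beta_2^2=2\beta_1^2$, one finds $d_c^2/d^2\to8/9$.

For three detectors with $K(n),K(m)\ne0$ and independent stationary noise spectra $S_j(f)$, the Fourier bins decouple. Let $E_n(f)$ and $E_m(f)$ be the usual normalized null energies in a bin \cite{chatterji}. Then
\begin{equation}
\Lambda\propto\sum_f\frac{E_m(f)-E_n(f)}{1+\cos\gamma(f)},
\end{equation}
where $\gamma(f)$ is the angle between the two whitened null vectors:
\begin{equation}
\cos\gamma=\frac{\left|\sum_jK_j(n)K_j(m)S_j\,e^{2\pi if\delta_j}\right|}{\sqrt{\sum_jK_j(n)^2S_j\ \sum_jK_j(m)^2S_j}} .
\end{equation}
The phases drop out for a mirror pair. The check thus needs only one weight per bin beyond what coherent pipelines already compute.

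The use of principal angles in subspace classification is standard \cite{huang}. The idea that maximum likelihood tests can be uniformly improved, and should be judged against the known-signal exponent, comes from communication theory \cite{feder,erez}. Theorem 3 realizes that idea in closed form for source localization.

\section*{IV. Application to the LIGO-Virgo Network}

We evaluate part 3 of Theorem 1 by hand for Hanford (H1), Livingston (L1) and Virgo (V1), using the standard site and arm data \cite{anderson}. In Earth-fixed coordinates,
\begin{align*}
\nu&=(0.287,\,-0.370,\,0.883),\\
\xi&=(-0.444,\,0.765,\,0.466),
\end{align*}
and $\eta=\nu\times\xi$. Table I lists the detector tensors in this frame, together with the combination
\begin{equation}
C=D_{H1}+0.948\,D_{L1}+0.324\,D_{V1}. \label{comb}
\end{equation}

\begin{table}
\begin{tabular}{|c|r|r|r|r|r|r|}
\hline
 & $\xi\xi$ & $\eta\eta$ & $\nu\nu$ & $\xi\eta$ & $\xi\nu$ & $\eta\nu$\\
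\hline
H1 & $0.443$ & $-0.253$ & $-0.190$ & $-0.185$ & $0.139$ & $0.220$\\
L1 & $-0.375$ & $0.377$ & $-0.002$ & $0.066$ & $-0.247$ & $-0.207$\\
V1 & $0.128$ & $-0.025$ & $-0.102$ & $0.378$ & $0.296$ & $-0.074$\\
\hline
$C$ & $0.129$ & $0.096$ & $-0.225$ & $0$ & $0$ & $0$\\
\hline
\end{tabular}
\caption{Components of the detector tensors and of the combination (\ref{comb}), rounded to three decimals.}
\end{table}

The last two columns have rank two and $C\neq0$, so the hypotheses of the theorem hold. The eigenvalues of $C$ are distinct by margins far above the rounding error, and $\nu$ belongs to an extreme one. Equation (\ref{blind}) gives $\theta\approx18^\circ$.

The network therefore has exactly six mirror-blind directions. Two are the poles $\pm\nu$. Another pair consists of the directions overhead at approximately
\[
(79^\circ\mathrm N,\ 41^\circ\mathrm W)\quad\text{and}\quad(45^\circ\mathrm S,\ 125^\circ\mathrm E),
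\]
and the last pair consists of their antipodes. At the two displayed directions, in the polarization bases that contain $\eta$, the patterns $(F_+,F_\times)$ of H1, L1 and V1 are
\begin{align*}
&(0.56,-0.49),\quad(-0.58,0.25),\quad(-0.04,0.77),\\
&(0.72,-0.22),\quad(-0.86,0.00),\quad(0.30,0.68).
\end{align*}
Both sets have rank two, and both are annihilated by the coefficients in (\ref{comb}). All three detectors respond well, yet every burst from one of these directions is reproduced exactly by a burst from the other, about $145^\circ$ away.

At these pairs $R=2$. Any fourth detector raises $R$ to at most three, so some bursts remain ambiguous even after KAGRA is added.

\section*{V. Conclusions}

This work addressed two questions about burst localization. The first was uniqueness. Three detectors confuse an explicit family of bursts between any two directions. For a mirror pair this family is a single linear polarization, apart from the exceptional directions of Theorem 1. Four generic terrestrial detectors leave a finite, nonempty set of ambiguous pairs. Five are necessary, and generically sufficient, to localize every burst.

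The second was the choice between two candidates in noise. The $h_{rss}$ check can fail on unambiguous bursts of any loudness. The weighted null energy check succeeds on every unambiguous burst that is loud enough, with the best possible error exponent.

These results have limits. Parts 2 and 3 of Theorem 2 concern almost every network, and we have not certified them for a particular one, although (\ref{det}) gives a finite test for any given pair. Theorem 3 assumes Gaussian noise and two specified candidates, and its optimality concerns loud signals at fixed $M$. A source model can exclude some of the ambiguous waveforms and so break degeneracies that persist for unmodeled bursts. The timing bias studied in \cite{mzck}, the effect of calibration errors and performance on real data are not treated here.

\end{document}
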